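\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem*{th1}{Theorem~1}
\newtheorem*{th1p}{Theorem~$\mathbf{1'}$}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\red}{M_{\mathrm{red}}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{index}

\begin{document}

\title[Intersection cohomology of $S^1$ quotients]{Intersection cohomology
of $S^1$ symplectic quotients without resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the two formulas of Lerman and Tolman for the
intersection cohomology of a singular symplectic quotient by a circle.
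No resolution is constructed. Instead we choose a connection whose
Cartan map sends equivariant forms directly to intersection forms.
\end{abstract}

\maketitle

\section{Introduction}

Let the circle $G=S^1$ act effectively on a compact connected symplectic
manifold $M$ with moment map $\Phi:M\to\R$, and put
$\red=\Phi\inv(0)/G$. When $0$ is a regular value, three theorems describe
the real cohomology of $\red$. Kirwan \cite{Ki} showed that it is a quotient
of $H_G^*(M)$, Kalkman \cite{Ka} computed its pairing, and Tolman and
Weitsman \cite{TW} found the relations. Lerman and Tolman \cite{LT}
extended all three to singular values, with middle perversity intersection
cohomology in place of cohomology. This paper gives a direct proof of their
result.

Let $\cF^+$ be the set of components $F$ of $M^G$ for which
\[
\Phi(F)>0,\qquad\text{or}\qquad
\Phi(F)=0\ \text{ and }\ \ind F\le\tfrac12(\dim M-\dim F),
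\]
where $\ind F$ is the Morse index of $\Phi$. Let $\cF^-$ consist of the
remaining components.

\begin{th1}[Lerman--Tolman]
Suppose that $0$ is an interior point of $\Phi(M)$. There is a surjective,
degree preserving linear map $\kappa:H_G^*(M)\to IH^*(\red)$ such that,
for all $\alpha,\beta\in H_G^*(M)$,
\begin{equation}\label{eq:main}
\langle\kappa(\alpha),\kappa(\beta)\rangle
=\Res_0\sum_{F\in\cF^+}\int_F\frac{i_F^*(\alpha\beta)}{e_F}.
\end{equation}
\end{th1}

Here $i_F^*$ is restriction to $H_G^*(F)=H^*(F)[t]$, and $e_F$ is the
equivariant Euler class of the normal bundle, a unit of $H^*(F)[t,t\inv]$.
The operator $\Res_0$ extracts the coefficient of $t\inv$. Classes whose
degrees are not complementary pair to zero.

The second form of the result concerns the ideals
\[
K_\pm=\{\alpha\in H_G^*(M)\mid i_F^*\alpha=0\text{ for all }F\in\cF^\pm\}.
\]

\begin{th1p}[Lerman--Tolman]
Under the same hypothesis, $\ker\kappa=K_+\oplus K_-$. Thus $IH^*(\red)$
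is a graded ring isomorphic to $H_G^*(M)/(K_+\oplus K_-)$. There is an
isomorphism $\int$ from its top degree part to $\R$ with
$\int x\cdot y=\langle x,y\rangle$.
\end{th1p}

The proof in \cite{LT} perturbs $\Phi$ to obtain a small resolution of
$\red$. It compares the two spaces through an intermediate complex and three
double complexes, and then transfers the three regular theorems to the
resolution. The comparison can be replaced by the small resolution theorem
of \cite{GM}, but the other steps remain. Kiem and Woolf \cite{KW} gave
another approach to circle quotients, using the constructible derived
category and an auxiliary perversity. Pairings on more general algebraic
quotients are computed in \cite{JKKW}.

We work only with differential forms on $M$ and on the zero level. The
normal bundle of a fixed component at level zero has a positive and a
negative summand. We take a connection $\theta$ which, along the zero level
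near that component, is pulled back from the sphere bundle of the
\emph{smaller} summand. The usual substitution $t\mapsto d\theta$ then
produces intersection forms, and this defines $\kappa$. Formula
\eqref{eq:main} is one application of Stokes' theorem. Surjectivity and the
kernel follow from a calculation on the link and from the classical facts
recalled in Section~\ref{sec:forms}. Of intersection cohomology we use only
the definition; even Poincar\'e duality for $\red$ comes out of the proof.
The theorems of Kalkman and Tolman--Weitsman are obtained as special cases.

Several ingredients have precedents. Preferring the smaller summand is the
choice behind the small resolutions of Hu \cite{Hu} and of \cite{LT}, and the
freedom in \eqref{eq:key} below underlies the change of perversity in
\cite{KW}. The use of Stokes' theorem is Kalkman's. Delarue, Ioos and
Ramacher \cite{DIR} apply the Cartan map on the top stratum, with a
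connection that treats the two summands symmetrically, to compute
Riemann--Roch numbers. The proof of Lemma~\ref{lem:killed} follows the Morse
theoretic method of \cite{TW}. At regular values, Lemma~\ref{lem:radical} was
proved by Jeffrey, Mare and Woolf \cite{JMW} by induction over the critical
levels.

\section{Equivariant forms}\label{sec:forms}

This section fixes signs and states the classical results that we need.
Write $\dim M=2n$ and $G=\R/\mathbb Z$, and let the generating vector field
$\xi$ satisfy $\iota_\xi\omega=d\Phi$. (The opposite convention for $\Phi$
amounts to replacing $t$ by $-t$.) Equivariant forms are polynomials in $t$
with invariant forms as coefficients, and $d_G=d-t\iota_\xi$. A general
reference is \cite{GS}.

\subsection*{The Cartan map}
On a $G$-manifold without fixed points, a {\bf connection} is an invariant
$1$-form $\theta$ with $\theta(\xi)=1$. Every equivariant form is uniquely
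$p(t)+\theta\wedge q(t)$, where $p$ and $q$ have basic coefficients. The
{\bf Cartan map} is
\[
C\bigl(p(t)+\theta\wedge q(t)\bigr)=p(d\theta).
\]
It is a ring homomorphism onto the basic forms, and it is a chain map because
it kills $d_G\theta=d\theta-t$. It commutes with pullback by equivariant maps
that preserve the connections. By Cartan's theorem, it induces an isomorphism
from equivariant to basic cohomology.

\subsection*{Angular forms}
Let $\pi:E\to F$ be a Hermitian $G$-vector bundle over a compact manifold
fixed by $G$. Integrating an equivariant Thom form \cite[Ch.~10]{GS} along
rays gives an odd equivariant form $\psi$ on the sphere bundle $S(E)$ with
\begin{equation}\label{eq:angular}
\pi_*\psi=1,\qquad d_G\psi=-\pi^*e,
\end{equation}
where $e$ represents the equivariant Euler class. By the Gysin sequence, $e$
generates the kernel of $H_G^*(F)\to H_G^*(S(E))$. If no weight of $E$ is
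zero, the $0$-form part of $e$ is a nonzero multiple of a power of $t$, so
$e$ is invertible in $\Omega^*(F)[t,t\inv]$.

\subsection*{Morse theory and localization}

\begin{Theorem}[Kirwan {\cite[\S5]{Ki}}; see also \cite{TW}]\label{thm:K}
\mbox{}
\begin{enumerate}
\item For small $\epsilon>0$, the restriction
$H_G^*(M)\to H_G^*(\Phi\inv(-\epsilon,\epsilon))$ is onto.
\item Let $c$ be a regular value. An equivariant class on $\{\Phi>c\}$, or on
$\{\Phi<c\}$, is zero if it vanishes on every fixed component of that set.
\item $H_G^*(M)$ is a free $\R[t]$-module, and
$H_G^*(M)/tH_G^*(M)=H^*(M)$.
\end{enumerate}
\end{Theorem}

Part (1) holds whether or not $0$ is regular. Indeed, (1) and (2) come from
the sublevel sets of $\Phi^2$ above $\epsilon^2$ and of $\mp\Phi$,
respectively. When such a set passes a component $F$, the relative
cohomology maps to $H_G^*(F)$ by multiplication by an Euler class, hence
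injectively. So restriction to the smaller set is onto, and its kernel is
detected on $F$.

\begin{Theorem}[Localization \cite{AB,BV}]\label{thm:loc}
Restriction identifies $H_G^*(M)[t\inv]$ with $\bigoplus_FH^*(F)[t,t\inv]$,
and $\int_M\alpha=\sum_F\int_Fi_F^*\alpha/e_F$.
\end{Theorem}

\section{The symplectic quotient and its intersection forms}

We next describe $\red$ near its singular strata and recall the definition of
its intersection cohomology. Put $Z=\Phi\inv(0)$ and
$Z^r=Z\smallsetminus M^G$, and let $\cF_0$ be the set of fixed components in
$Z$. These are the singular strata of $\red$. The top stratum is the orbifold
$Z^r/G$, whose differential forms are the basic forms on $Z^r$.

By the equivariant Darboux theorem, each fixed component $F$ has an invariant
tubular neighborhood in its normal bundle $\pi:E^+\oplus E^-\to F$ on which
\[
\Phi=\Phi(F)+|z^+|^2-|z^-|^2
\]
for invariant Hermitian norms on $E^\pm$. We write
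$|z|^2=|z^+|^2+|z^-|^2$, and fix $\delta_0>0$ so that the tubes
$\{|z|\le2\delta_0\}$ are defined and disjoint. All tubes below have radius
at most $\delta_0$. Every local extremum of $\Phi$ is global \cite{A}, so
both $E^+$ and $E^-$ are nonzero when $F\in\cF_0$. For such $F$ set
\[
(A,B)=(E^-,E^+)\ \text{ if }F\in\cF^+,\qquad
(A,B)=(E^+,E^-)\ \text{ if }F\in\cF^-.
\]
The real rank of $E^-$ is $\ind F$. Hence the complex ranks $a$ of $A$ and
$b$ of $B$ satisfy $1\le a\le b$.

The part of $Z^r$ in a tube is a bundle over $F$ whose fiber is
$S^{2a-1}\times S^{2b-1}$ times an interval. So $F$ has codimension
$2a+2b-2$ in $\red$, and its middle perversity is $m=a+b-2$. All that we use
about this number in constructing $\kappa$ and proving it onto is
\begin{equation}\label{eq:key}
2a-2\le m\le2b-2.
\end{equation}

\begin{definition}[{\cite{B}, \cite[\S2]{LT}}]
A basic form $\beta$ on the part of $Z^r$ in a tube is {\bf admissible} if
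$\beta$ and $d\beta$ vanish whenever $m+1$ of their arguments are tangent to
the fibers of $\pi$. An {\bf intersection form} is a basic form on $Z^r$ that
is admissible in some tube around each $F\in\cF_0$. The cohomology of the
complex of intersection forms is $IH^*(\red)$.
\end{definition}

Since $\dim F+2m=2n-4$, a product of two intersection forms vanishes near
every $F\in\cF_0$ if its degree is $2n-2$ or $2n-3$. Therefore integration
over $Z^r/G$ defines a pairing on $IH^*(\red)$. For any connection $\theta$
it is
\begin{equation}\label{eq:pairing}
\langle[\beta_1],[\beta_2]\rangle=\int_{Z^r}\theta\wedge\beta_1\wedge\beta_2.
\end{equation}
Here $Z^r$ is oriented as the boundary of $\{\Phi\ge0\}$. This gives the
symplectic orientation of $Z^r/G$, because $\omega+d\Phi\wedge\theta$ is
basic.

\begin{Remark}
In \cite{LT} the radius of the tubes is fixed. This makes no difference. A
radial isotopy shrinking one tube into another commutes with $\pi$, so its
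pullbacks and its homotopy operator preserve admissibility. The complexes for
different radii are therefore homotopy equivalent under inclusion, and ours
is their union.
\end{Remark}

\section{The one-sided connection}

In this section we construct $\kappa$ and prove formula \eqref{eq:main}.

\subsection*{The key idea}
For $F\in\cF_0$ consider the equivariant map
\[
\sigma:\{z^A\ne0\}\to S(A),\qquad\sigma(z)=z^A/|z^A|,
\]
and the half-tube
\[
\Gamma_F=\{0<|z|\le\delta_0,\ |z^B|\le|z^A|\}.
\]
Thus $\Gamma_F$ is the half of the punctured tube where $\Phi\le0$ if
$F\in\cF^+$, and the half where $\Phi\ge0$ if $F\in\cF^-$. In both cases it
contains the part of $Z^r$ in the tube. It is closed in
$M\smallsetminus M^G$ and lies in the domain of $\sigma$. By a partition of
unity there is a connection $\theta$ on $M\smallsetminus M^G$ such that
\begin{center}
\emph{near each $\Gamma_F$, $\theta$ is the pullback by $\sigma$ of a
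connection on $S(A)$.}
\end{center}
From now on $C$ is the Cartan map of this connection.

\begin{Lemma}\label{lem:cartan}
Let $\alpha$ be an equivariant form on $Z^r$ which, near each $F\in\cF_0$, is
a pullback by $\sigma$. Then $C\alpha$ is an intersection form.
\end{Lemma}

\begin{proof}
Near $F$, both $C\alpha$ and $dC\alpha$ are pulled back from basic forms on
$S(A)$. The fibers of $S(A)/G\to F$ have dimension $2a-2\le m$.
\end{proof}

\subsection{The construction}
Call an equivariant form {\bf tame} if, near each $F\in\cF_0$, it is the
pullback by $\pi$ of an equivariant form on $F$.

\begin{Lemma}\label{lem:tame}
For every open interval $I$ containing $0$, the tame forms on $\Phi\inv(I)$
compute $H_G^*(\Phi\inv(I))$.
\end{Lemma}

\begin{proof}
Let $\lambda:\R\to[0,1]$ be smooth, zero near $0$, and equal to $1$ beyond
$\delta_0/2$. For $0\le s\le1$ put $r_s(z)=(1-s+s\lambda(|z|))z$ in the tubes
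around the $F\in\cF_0$, and let $r_s$ be the identity elsewhere. These
equivariant maps move the value of $\Phi$ toward $0$, so they preserve
$\Phi\inv(I)$. Pullback by $r_1$ makes every form tame. The homotopy operator
of $(r_s)$ sends tame forms to forms vanishing near each $F$, since
$\pi r_s=\pi$. So $r_1^*$ is a homotopy inverse to the inclusion of the tame
forms.
\end{proof}

As $\pi$ factors through $\sigma$, Lemma~\ref{lem:cartan} applies to tame
forms. We obtain maps
\[
\kappa_I:H_G^*(\Phi\inv(I))\to IH^*(\red),\qquad
[\alpha]\mapsto[C(\alpha|_{Z^r})]\quad(\alpha\text{ tame}),
\]
which commute with restriction to smaller intervals. Set $\kappa=\kappa_\R$.

\subsection{Computation of the pairing}

\begin{Proposition}\label{prop:pairing}
The map $\kappa$ satisfies \eqref{eq:main}.
\end{Proposition}

\begin{proof}
Let $\gamma$ be the product of closed tame representatives of $\alpha$ and
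$\beta$. We may assume that $\gamma$ has degree $2n-2$, as otherwise both
sides vanish. Using the homotopy of Lemma~\ref{lem:tame} at the other fixed
components too, we may assume that $\gamma=\pi^*i_F^*\gamma$ near every fixed
component $F$. Put
\[
\Theta=\theta\wedge C\gamma\in\Omega^{2n-1}(M\smallsetminus M^G).
\]
Since $C$ is multiplicative, the left side of \eqref{eq:main} is
$\int_{Z^r}\Theta$. The form $\Theta$ is closed, because
$d\theta\wedge C\gamma$ is a basic form of degree $\dim M$. Moreover $\Theta$
vanishes on $\Gamma_F$ near $F$, since there it is pulled back from $S(A)$
and $\dim S(A)<2n-1$.

Remove from $\{\Phi\ge0\}$ thin tubes around the fixed components, with
boundary sphere bundles $S_F$, and apply Stokes' theorem:
\[
\int_{Z^r}\Theta=\sum_{\Phi(F)\ge0}\int_{S_F\cap\{\Phi\ge0\}}\Theta
=\sum_{F\in\cF^+}\int_{S_F}\Theta .
\]
For the second equality, let $F\in\cF_0$. If $F\in\cF^-$, the half
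$S_F\cap\{\Phi\ge0\}$ lies in $\Gamma_F$ and contributes nothing. If
$F\in\cF^+$, the other half lies in $\Gamma_F$ and may be added.

It remains to evaluate the integral over $S_F$. Put
\[
\nu=\frac{\theta}{t-d\theta}=\sum_{j\ge0}t^{-j-1}\theta\wedge(d\theta)^j .
\]
Then $d_G\nu=-1$ and $\Res_0(\nu\gamma)=\Theta$. With $\psi$ as in
\eqref{eq:angular}, we have $d_G(\psi\nu)=\psi-(\pi^*e_F)\nu$. Multiply by
the closed form $\pi^*(i_F^*\gamma/e_F)$ and integrate over $S_F$ to get
\[
\int_{S_F}\nu\gamma=\int_{S_F}\psi\,\pi^*\!\left(\frac{i_F^*\gamma}{e_F}\right)
=\int_F\frac{i_F^*\gamma}{e_F}.
\]
Taking residues finishes the proof.
\end{proof}

\section{The isomorphism}

We now show that $\kappa$ induces an isomorphism from
$H_G^*(M)/(K_+\oplus K_-)$ onto $IH^*(\red)$. We first examine a single tube,
then prove surjectivity, and finally identify the kernel.

\subsection{The local calculation}

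\begin{Lemma}\label{lem:local}
Let $T$ be the part of $Z^r$ in an open tube around $F\in\cF_0$. Every closed
admissible form on $T$ can be written as $C(\pi^*\gamma)+d\beta'$, with
$\gamma\in\Omega^*(F)[t]$ closed and $\beta'$ admissible.
\end{Lemma}

\begin{proof}
For $U\subset F$ open, or a single point, let $\cI(U)$ be the complex of
admissible forms on $T\cap\pi\inv(U)$. We claim that
\[
\bigoplus_{j<a}\Omega^*(U)\,t^j\to\cI(U),\qquad\gamma\mapsto C(\pi^*\gamma),
\]
is an isomorphism in cohomology. The case $U=F$ gives the lemma.

Suppose that $U$ is a point. The admissible forms are then all basic forms of
degree less than $m$, together with the closed ones of degree $m$. By
Cartan's theorem, their cohomology is $H_G^{\le m}(S^{2a-1}\times S^{2b-1})$.
Since $S^{2b-1}$ is $(2b-2)$-connected and $m\le2b-2$, this is
$H_G^{\le m}(S^{2a-1})$. Since $2a-2\le m$, it is all of
$H_G^*(S^{2a-1})=\R[t]/(t^a)$. This proves the claim for a point.

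Next let $U$ be diffeomorphic to a ball. Trivialize $E^\pm$ over $U$ as
Hermitian $G$-bundles and contract $U$ to a point. The contraction sends
vertical vectors to vertical vectors, so its pullbacks and its homotopy
operator preserve admissibility. Thus restriction to the point is an
isomorphism in cohomology on both sides, and the claim holds for $U$.

Finally, multiplication by functions pulled back from $F$ preserves
admissibility, so both sides have Mayer--Vietoris sequences. The claim for
$F$ follows from the five lemma, by induction on the size of a finite good
cover as in \cite[\S5]{BT}.
\end{proof}

\subsection{Surjectivity}

\begin{Proposition}\label{prop:onto}
The map $\kappa$ is onto.
\end{Proposition}

\begin{proof}
Let $\beta$ be a closed intersection form. For each $F\in\cF_0$ write
$\beta=C(\pi^*\gamma_F)+d\beta'_F$ in a tube, by Lemma~\ref{lem:local}. Let
$\chi_F$ be an invariant cutoff function supported in that tube and equal to
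$1$ near $F$. After subtracting $\sum d(\chi_F\beta'_F)$, we may assume that
$\beta=C(\pi^*\gamma_F)$ near $F$.

Polynomial division gives $\pi^*\gamma_F-C(\pi^*\gamma_F)=(t-d\theta)q_F$,
where $q_F$ is a polynomial in $t$ with closed basic coefficients. The right
side is $-d_G(\theta\wedge q_F)$. Hence
\[
\eta=\beta-\sum_{F\in\cF_0}d_G(\chi_F\,\theta\wedge q_F)
\]
is a closed equivariant form on $Z^r$ which equals $\pi^*\gamma_F$ near $F$.
Since $C\theta=0$, we have $C\eta=\beta$.

We extend $\eta$ off $Z^r$. Choose an invariant vector field along which
$\Phi$ strictly increases outside $M^G$, and which equals $(z^+,-z^-)$ in the
tubes. Its trajectories through $Z^r$ fill an open set $V$, and projection
along them is a smooth equivariant map $p:V\to Z^r$. In the tube around
$F\in\cF_0$, the set $V$ is $\{z^+\ne0,\ z^-\ne0\}$ and
\[
p(z)=(\mu z^+,\mu\inv z^-),\qquad\mu^2=|z^-|/|z^+| .
\]
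This map commutes with $\pi$ and does not increase $|z|$, so
$p^*\eta=\pi^*\gamma_F$ on $V$ near $F$. The forms $p^*\eta$ and
$\pi^*\gamma_F$ therefore glue to a closed tame form on a neighborhood of
$Z$. This neighborhood contains $\Phi\inv(I)$ for a small interval
$I=(-\epsilon,\epsilon)$. So $[\beta]$ is in the image of $\kappa_I$, and by
Theorem~\ref{thm:K}(1) it is in the image of $\kappa$.
\end{proof}

\subsection{The kernel}

\begin{Lemma}\label{lem:killed}
The map $\kappa$ vanishes on $K_+$ and on $K_-$.
\end{Lemma}

\begin{proof}
Let $\alpha\in K_+$; for $K_-$, exchange the signs throughout. Choose
$\epsilon>0$ with $4\epsilon<\delta_0^2$ so that $\Phi$ has no nonzero
critical value in $[-\epsilon,\epsilon]$. By Theorem~\ref{thm:K}(2), $\alpha$
vanishes on $\{\Phi>\epsilon\}$.

Let $F\in\cF_0\cap\cF^-$, so that $A=E^+$, and let $\psi$ and $e$ be as in
\eqref{eq:angular} for the bundle $A$. The set $\{\Phi>\epsilon\}$ contains
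the sphere bundle $\{z^-=0,\ |z^+|^2=2\epsilon\}$ of $A$. By the Gysin
sequence, $i_F^*\alpha=[e\,c_F]$ for a closed $c_F\in\Omega^*(F)[t]$. Take a
smooth function $\rho$ equal to $-1$ near $0$ and to $0$ beyond $\epsilon$,
and put
\[
\zeta_F=\rho(|z^+|^2)\,\sigma^*\psi\wedge\pi^*c_F\quad\text{on }\{z^+\ne0\},
\qquad\tau_F=d_G\zeta_F .
\]
Near $z^+=0$ we have $\tau_F=\pi^*(e\,c_F)$, so $\tau_F$ extends smoothly over
the tube. Within $\{\Phi>-\epsilon\}$, both forms are supported in
$|z|^2\le3\epsilon$. Extending by zero, we regard $\tau_F$ as a closed tame
form on $\{\Phi>-\epsilon\}$, and $\zeta_F$ as a form on $Z^r$.

The class $\alpha-\sum_F[\tau_F]$ vanishes on every fixed component of
$\{\Phi>-\epsilon\}$, so it is zero there by Theorem~\ref{thm:K}(2). Hence
\[
\kappa(\alpha)=\sum_F[C\tau_F]=\sum_F[dC\zeta_F].
\]
Near $F$ the form $\zeta_F$ is a pullback by $\sigma$. By
Lemma~\ref{lem:cartan}, $C\zeta_F$ is an intersection form, and so
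$\kappa(\alpha)=0$.
\end{proof}

\begin{Lemma}\label{lem:radical}
If $\langle\kappa(\alpha),\kappa(\beta)\rangle=0$ for all
$\beta\in H_G^*(M)$, then $\alpha\in K_++K_-$.
\end{Lemma}

\begin{proof}
Choose a homogeneous basis $(x_i)$ of the free $\R[t]$-module $H_G^*(M)$. The
determinant of the matrix $(\int_Mx_ix_j)$ is a homogeneous polynomial in
$t$. It is nonzero at $t=0$, by Theorem~\ref{thm:K}(3) and Poincar\'e duality
on $M$. So it is constant, and the matrix is invertible over $\R[t]$.

By Theorem~\ref{thm:loc} there is a class $\alpha'\in H_G^*(M)[t\inv]$ that
agrees with $\alpha$ on the components in $\cF^+$ and vanishes on those in
$\cF^-$. Formula \eqref{eq:main} reads
\[
\langle\kappa(\alpha),\kappa(\beta)\rangle=\Res_0\int_M\alpha'\beta .
\]
Taking $\beta=t^kx_j$ for all $k\ge0$ shows that each $\int_M\alpha'x_j$ is a
polynomial. Inverting the matrix, we find that $\alpha'\in H_G^*(M)$. Then
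$\alpha'\in K_-$ and $\alpha-\alpha'\in K_+$.
\end{proof}

\begin{proof}[Proof of Theorems~$1$ and~$1'$]
Propositions~\ref{prop:pairing} and~\ref{prop:onto} together are Theorem~1.
Lemmas~\ref{lem:killed} and~\ref{lem:radical} give $\ker\kappa=K_++K_-$ and
show that the pairing on $IH^*(\red)$ is nondegenerate. The sum is direct,
because $H_G^*(M)$ is free and so, by Theorem~\ref{thm:loc}, injects into
$H_G^*(M^G)$.

Since the kernel is an ideal, the rule
$\kappa(\alpha)\cdot\kappa(\beta)=\kappa(\alpha\beta)$ makes $IH^*(\red)$ a
graded ring. Put $\int x=\langle x,1\rangle$, where $1=\kappa(1)$. Then
$\int x\cdot y=\langle x,y\rangle$ by \eqref{eq:main}. Finally,
$IH^0(\red)=\R\cdot1$ by surjectivity, so nondegeneracy shows that
$\int:IH^{2n-2}(\red)\to\R$ is an isomorphism.
\end{proof}

\end{document}
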